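\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Fq{{\mathbb F}_q}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Schubert Divisors, Linear Codes and an Elementary Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grassmannian, higher weights, linear codes, minimum distance,
Schubert variety}

\begin{abstract}
Ghorpade and Tsfasman determined the minimum distance and the first higher
weights of the code associated to a Schubert divisor in a Grassmannian. Their
proof rests on earlier theorems about Grassmann codes. We give a short proof
that uses only elementary linear algebra. The main step is an induction with
two cases, in which an alternating form is either contracted with a vector or
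restricted to a hyperplane. It applies to every Schubert variety, and so it
also proves Xiang's theorem on the minimum distance of arbitrary Schubert
codes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $q$ be a prime power. By a {\em code} of length $n$ we mean a linear
subspace $C$ of $\Fq^n$. The {\em support} of a subspace $D$ of $C$ is the set
of positions at which some word of $D$ is nonzero. We write $\Vert D\Vert$ for
its size, and $\Vert c\Vert$ for the number of nonzero entries of a word $c$.
The {\em $r$th higher weight} $d_r(C)$ is the least value of $\Vert D\Vert$
with $\dim D=r$, and $d_1(C)$ is the {\em minimum distance}.

Let $V$ be a vector space over $\Fq$ with basis $e_1,\dots,e_m$, put
$A_j=\langle e_1,\dots,e_j\rangle$, and let $G_{\ell,m}$ be the set of
$\ell$-dimensional subspaces of $V$. Let $I(\ell,m)$ be the set of strictly
increasing $\ell$-tuples from $\{1,\dots,m\}$, ordered entry by entry. Each
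$\a\in I(\ell,m)$ defines a {\em Schubert variety} and its dimension:
$$
\Omega_{\a}=\{W\in G_{\ell,m}:\dim (W\cap A_{\a_i})\ge i\text{ for all }i\},
\qquad \delta_{\a}=\sum_{i=1}^{\ell}(\a_i-i).
$$
Linear forms in the Pl\"ucker coordinates are the same thing as alternating
$\ell$-linear forms on $V$. Choose a basis of each $W\in\Omega_{\a}$.
Evaluating such a form $f$ on these bases gives a word $c_f$ whose positions
are the points of $\Omega_{\a}$, and these words make up the
{\em Schubert code} $C_{\a}(\ell,m)$. The choice of bases has no effect on
supports.

The largest index $\theta=(m-\ell+1,\dots,m)$ gives the Grassmann code, and we
put $\delta=\delta_{\theta}=\ell(m-\ell)$. Nogin \cite{N} showed that this
code has minimum distance $q^{\delta}$, and he found its first
$\max\{\ell,m-\ell\}+1$ higher weights. Schubert codes were introduced by
Ghorpade and Lachaud \cite{GL}, along with the conjecture
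\begin{equation}
\label{MDC}
d_1(C_{\a}(\ell,m))=q^{\delta_{\a}}.
\end{equation}
Chen \cite{HC} and Guerra and Vincenti \cite{GV} settled the case $\ell=2$.
Ghorpade and Tsfasman \cite{GT} then treated the {\em Schubert divisor}, whose
index is $\eta=\theta-(1,0,\dots,0)$. They proved that
\begin{equation}
\label{main}
d_r(C_{\eta}(\ell,m))=q^{\delta-1}+q^{\delta-2}+\cdots+q^{\delta-r}
\quad\text{for } 1\le r\le\max\{\ell,m-\ell\}.
\end{equation}
This is the theorem that we reprove here. In \cite{GT} it is deduced from
Nogin's theorem on higher weights and from the count, made in \cite{GL}, of
the points on the linear sections of $G_{\ell,m}$ given by close families.

The lower bound in \eqref{main} also follows from \eqref{MDC}, which was later
proved in general by Xiang \cite{X} and again by Ghorpade and Singh \cite{GS}.
These proofs use a double count whose fibres have unequal sizes. Datta and
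Dutta \cite{DD} reproved Nogin's formula for the minimum distance by
decomposing $G_{\ell,m}$ with respect to hyperplanes of $V$. With Johnsen
\cite{DDJ}, they used such decompositions to revisit \eqref{MDC} and to
classify the words of minimum weight for large $q$. Khaneja and Singh
\cite{KS} completed that classification.

The paper is arranged as follows. In Section \ref{sec1} we read off from the
echelon form the subcodes that attain \eqref{main}, and we recover in passing
the basic formulae of \cite{GT} for the length and the dimension. The new
argument is in Section \ref{sec2}. It proves \eqref{MDC} by an induction in
which every factor is a power of $q$. It needs no theorem on Grassmann codes,
no facts about decomposable forms or the dimension of a radical, and no
Gaussian binomial coefficients. Remark \ref{credit} says what it shares with
earlier work. In Section \ref{sec3} we deduce \eqref{main} by averaging. None
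of the proofs relies on a cited result.

\section{Length and Dimension of Schubert Codes}
\label{sec1}

We begin with the classical cell decomposition (cf. \cite{E}). By the reduced
echelon form, with the columns read from right to left, each $W\in G_{\ell,m}$
determines a unique $\g\in I(\ell,m)$ and a unique basis $w_1,\dots,w_{\ell}$
with
$$
w_i\in e_{\g_i}+\langle e_j: j<\g_i,\ j\ne\g_1,\dots,\g_{i-1}\rangle .
$$
Let $X_{\g}$ be the set of subspaces belonging to a given $\g$. Since $w_i$
has $\g_i-i$ free coefficients, $|X_{\g}|=q^{\delta_{\g}}$. Since $W\cap A_j$
is spanned by the $w_i$ with $\g_i\le j$, the variety $\Omega_{\a}$ is the
disjoint union of the $X_{\g}$ with $\g\le\a$.

The next lemma is a case of the use of unions of Schubert varieties to bound
higher weights, as in Hansen, Johnsen and Ranestad \cite{HJR}.

\begin{lemma}
\label{interval}
Let $\b\le\a$, and put $[\b,\a]=\{\g\in I(\ell,m):\b\le\g\le\a\}$. Then
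$C_{\a}(\ell,m)$ has a subspace $D$ with
$$
\dim D=|[\b,\a]|\quad\text{and}\quad
\Vert D\Vert=\sum_{\g\in[\b,\a]}q^{\delta_{\g}}.
$$
\end{lemma}

\begin{proof}
For $\kappa\in I(\ell,m)$, let $p_{\kappa}$ be the alternating form given by
the minor on the columns $\kappa_1,\dots,\kappa_{\ell}$. On the echelon basis
of a point of $X_{\g}$ we have $p_{\g}=1$, and $p_{\kappa}=0$ unless
$\kappa\le\g$. Indeed, if $\kappa_i>\g_i$, then the first $i$ rows of the
minor vanish outside its first $i-1$ columns.

Let $D$ be spanned by the words of the $p_{\kappa}$ with $\kappa\in[\b,\a]$.
By the above, its support is the union of the $X_{\g}$ with $\g\in[\b,\a]$.
These words are independent, because $p_{\g}$ is the only minor that is
nonzero at $\langle e_{\g_1},\dots,e_{\g_{\ell}}\rangle$.
\end{proof}

\begin{remark}
\label{nk}
Although we shall not need them, the formulae of \cite[Thms. 1 and 7]{GT} for
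the length $n_{\a}$ and the dimension $k_{\a}$ of $C_{\a}(\ell,m)$ now follow:
$$
n_{\a}=\sum_{\g\le\a}q^{\delta_{\g}},\qquad
k_{\a}=|\{\g:\g\le\a\}|=\det_{1\le i,j\le\ell}\binom{\a_j-j+1}{i-j+1}.
$$
The first equality counts the points in the cells. The second holds because
the $p_{\kappa}$ span all alternating forms, those with $\kappa\le\a$ are
independent on $\Omega_{\a}$, and the others vanish there.

The third is a classical lattice path count (cf. \cite{K}), and it can be seen
without Hodge's postulation formula. Put $k_j=k_{(\a_1,\dots,\a_j)}$ and
$k_0=1$. Let $N_j$ count the integer sequences
$b_1\le\dots\le b_j>\dots>b_{\ell}$ with $0\le b_i\le\a_i-i$ for all $i$, and
put $N_0=0$. Choosing $b_1\le\dots\le b_{j-1}$ and $b_j>\dots>b_{\ell}$
independently gives $k_{j-1}\binom{\a_j-j+1}{\ell-j+1}=N_j+N_{j-1}$. Hence
$$
k_{\ell}=N_{\ell}=\sum_{j=1}^{\ell}(-1)^{\ell-j}
\binom{\a_j-j+1}{\ell-j+1}k_{j-1},
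$$
and expansion along the last row gives the same recurrence for the
determinant.
\end{remark}

\section{Minimum Distance of Schubert Codes}
\label{sec2}

For an alternating $\ell$-form $f$, the support of $c_f$ is
$$
S_{\a}(f)=\{W\in\Omega_{\a}: f|_W\ne0\}.
$$
We allow $\ell=0$, in which case $f$ is a scalar and $\Omega_{\a}$ consists of
the zero subspace. Two facts are immediate from the definition of
$\Omega_{\a}$.
\begin{enumerate}
\item[(a)] Every $W\in\Omega_{\a}$ has a basis $v_1,\dots,v_{\ell}$ with
$v_i\in A_{\a_i}$, chosen one vector at a time. We call such a basis
{\em adapted}.
\item[(b)] If $A_{\a_i}$ has codimension $\ell-i$ in the ambient space, then
every $\ell$-dimensional subspace satisfies the $i$th condition defining
$\Omega_{\a}$.
\end{enumerate}

\begin{theorem}
\label{thm:d}
If $S_{\a}(f)$ is nonempty, then $|S_{\a}(f)|\ge q^{\delta_{\a}}$.
\end{theorem}

\begin{proof}
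We use induction on $\delta_{\a}$, for all $\ell$ and $m$ together. The case
$\delta_{\a}=0$ is trivial, so let $\delta_{\a}>0$. Replacing $V$ by
$A_{\a_{\ell}}$, we may assume that $\a_{\ell}=m>\ell$. Put $H=A_{m-1}$ and
$\a'=(\a_1,\dots,\a_{\ell-1})$. For $x\in V$, let $f_x$ be the
$(\ell-1)$-form $f(\,\cdot\,,\dots,\,\cdot\,,x)$ on $H$.

\smallskip
{\em Case 1: $S_{\a'}(f_x)$ is nonempty for every $x\in e_m+H$.}
By induction, there are at least $q^{m-1}q^{\delta_{\a'}}$ pairs $(x,U)$ with
$x\in e_m+H$ and $U\in S_{\a'}(f_x)$. Each pair gives a point
$W=U+\langle x\rangle$ of $S_{\a}(f)$. This point determines $U=W\cap H$, and
it determines $x$ modulo $U$. So it comes from $q^{\ell-1}$ pairs, and
$$
|S_{\a}(f)|\ge q^{m-\ell}\,q^{\delta_{\a'}}=q^{\delta_{\a}}.
$$

{\em Case 2: $S_{\a'}(f_e)$ is empty for some $e\in e_m+H$.}
Let $\pi:V\to H$ be the projection along $e$, and let $v_1,\dots,v_{\ell}$ be
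an adapted basis of a point $W\in\Omega_{\a}$. The vectors
$v_1,\dots,v_{\ell-1}$ span a point of $\Omega_{\a'}$, so they are fixed by
$\pi$ and satisfy $f(v_1,\dots,v_{\ell-1},e)=0$. Hence
$f(v_1,\dots,v_{\ell})=f(\pi v_1,\dots,\pi v_{\ell})$, and therefore
\begin{equation}
\label{proj}
f|_W\ne0\iff f|_{\pi W}\ne0\qquad\text{for all }W\in\Omega_{\a}.
\end{equation}

The numbers $\a_i-i$ increase weakly to $m-\ell$. Let $s<\ell$ be the number
of them that are less than $m-\ell$, and put
$$
\a''=(\a_1,\dots,\a_s,\ \a_{s+1}-1,\dots,\a_{\ell}-1)\in I(\ell,m-1).
$$
By (b), the varieties $\Omega_{\a}$ in $V$ and $\Omega_{\a''}$ in $H$ are both
defined by the conditions
\begin{equation}
\label{cond}
\dim(W\cap A_{\a_i})\ge i\quad\text{for }1\le i\le s.
\end{equation}
If $W\in S_{\a}(f)$, then $\pi W$ has dimension $\ell$ by \eqref{proj} and
contains $v_1,\dots,v_s$, so $\pi W\in S_{\a''}(f|_H)$. This set is thus
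nonempty, and by induction it has at least $q^{\delta_{\a''}}$ points. For each
such point $U$, fix an adapted basis $u_1,\dots,u_{\ell}$ and form the
subspaces
$$
\langle u_1,\dots,u_s,\ u_{s+1}+t_{s+1}e,\dots,u_{\ell}+t_{\ell}e\rangle,
\qquad t_{s+1},\dots,t_{\ell}\in\Fq .
$$
Each is mapped isomorphically onto $U$ by $\pi$, so it determines $U$ and the
$t_i$. Each satisfies \eqref{cond}, so it lies in $S_{\a}(f)$ by \eqref{proj}.
Consequently,
\[
|S_{\a}(f)|\ge q^{\ell-s}\,q^{\delta_{\a''}}=q^{\delta_{\a}}. \qedhere
\]
\end{proof}

Together with the case $\b=\a$ of Lemma \ref{interval}, this proves
\eqref{MDC}.

\begin{remark}
\label{credit}
Counting pairs $(x,U)$ is the method of \cite{X} and \cite{GS}, and Case 1 is
the easy part of their count. In \cite[Sec. 3]{GS} the vector $x$ runs over
all of $A_{\a_{\ell}}$, so that a point $W$ may arise from several subspaces
$U$. This multiplicity is bounded by means of a lemma of Xiang on the subspace
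of vectors $x$ with $S_{\a'}(f_x)$ empty. The resulting weighted inequality is
then checked in four cases. Case 2 above replaces all of these steps.

The two smaller indices $\a'$ and $\a''$ are those used in \cite{DDJ}. The
closest precedent for Case 2 is \cite[Lemmas 3.1 and 3.3]{KS}, where certain
words of minimum weight are shown to factor through a projection and to give
words of minimum weight for $\a''$. That argument takes \eqref{MDC} and its
proof in \cite{GS} as input. What we add is the observation that an arbitrary
word factors in this way whenever the easy count fails, and that lifting its
support then proves the bound.
\end{remark}

\section{Higher Weights for Schubert Divisors}
\label{sec3}

We can now prove the theorem of Ghorpade and Tsfasman. The averaging step is
the standard one behind bounds of Griesmer--Wei type (cf. \cite{TV}).

\begin{theorem}
\label{thm:main}
Let $1\le\ell<m$, $\delta=\ell(m-\ell)$ and $\eta=(m-\ell,m-\ell+2,\dots,m)$.
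Then
$$
d_r(C_{\eta}(\ell,m))=q^{\delta-1}+q^{\delta-2}+\cdots+q^{\delta-r}
\quad\text{for } 1\le r\le\max\{\ell,m-\ell\}.
$$
In particular, the minimum distance of $C_{\eta}(\ell,m)$ is
$q^{\delta_{\eta}}=q^{\delta-1}$.
\end{theorem}

\begin{proof}
Let $D$ be an $r$-dimensional subspace of $C_{\eta}(\ell,m)$. At each position
in its support, exactly $q^r-q^{r-1}$ words of $D$ are nonzero. So Theorem
\ref{thm:d} gives
$$
(q^r-q^{r-1})\Vert D\Vert=\sum_{c\in D}\Vert c\Vert\ge(q^r-1)\,q^{\delta-1},
$$
that is, $\Vert D\Vert\ge q^{\delta-1}+\cdots+q^{\delta-r}$.

To attain this bound, note that the tuples $\theta-\g$ with $\g\in I(\ell,m)$
are exactly the weakly decreasing $\ell$-tuples from $\{0,\dots,m-\ell\}$. If
$r\le m-\ell$, take $\b=\theta-(r,0,\dots,0)$. Otherwise $r\le\ell$, and we
take $\b=\theta-(1,\dots,1,0,\dots,0)$ with $r$ ones. In either case
$[\b,\eta]$ consists of the $r$ tuples of the same shape with $1,\dots,r$ in
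place of $r$. Their values of $\delta_{\g}$ are $\delta-1,\dots,\delta-r$, so
Lemma \ref{interval} supplies the required subspace.
\end{proof}

\begin{remark}
The same proof gives
$$
d_r(C_{\a}(\ell,m))=q^{\delta_{\a}}+q^{\delta_{\a}-1}+\cdots
+q^{\delta_{\a}-r+1}
$$
for any $\a$, provided that one of the following holds for some $i$, where
$\a_0=0$.
\begin{enumerate}
\item[(i)] $r\le\a_i-\a_{i-1}$. Obtain $\b$ by lowering $\a_i$ by $r-1$.
\item[(ii)] $\a_i-\a_{i-1}\ge2$, and $\a_i,\dots,\a_{i+r-2}$ are consecutive
integers. Obtain $\b$ by lowering each of these entries by $1$.
\end{enumerate}
In both situations $[\b,\a]$ has $r$ elements, with
$\delta_{\g}=\delta_{\a},\dots,\delta_{\a}-r+1$. For $\a=\theta$ we recover
Nogin's higher weights, which were the starting point in \cite{GT}. For
$\a=(3,4,6)$, the example given in \cite{GT} to show the limits of the method
used there, we obtain $d_1=q^7$, $d_2=q^7+q^6$ and $d_3=q^7+q^6+q^5$.
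\end{remark}

\end{document}
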